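\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\tHF}{\underline{\widehat{HF}}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{A short proof of Property R for null-homotopic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni proved that the zero surgery on a nontrivial null-homotopic knot has no $S^1\times S^2$ summand unless the knot complement already has one. We give a short proof which treats all ambient $3$--manifolds at once. The theorems of Hom--Lidman and Lackenby quoted in the original proof are replaced by a single rank inequality, obtained by applying the surgery exact triangle to a cable. The cutting and pasting of degree-one maps is replaced by a brief argument about free products.
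\end{abstract}

\section{Introduction}

Write $Y_r(K)$ for the result of surgery with slope $r\in\mathbb Q\cup\{\infty\}$ on a null-homologous knot $K\subset Y$. By Gabai's Property R Theorem \cite{G3}, the unknot is the only knot in $S^3$ whose zero surgery contains a non-separating sphere. This fails in other manifolds, such as boundaries of Mazur manifolds, but it remains true for null-homotopic knots. Building on work of Daemi, Lidman, Vela-Vick and Wong \cite{DLVVW}, Hom and Lidman \cite{HL} proved this in irreducible rational homology spheres, and Ni \cite{NiR} settled the general case. The purpose of this note is to give a simpler proof of Ni's theorem.

\begin{thm}[Ni]\label{thm:main}
Suppose that $K$ is a nontrivial null-homotopic knot in a closed, connected, oriented $3$--manifold $Y$. If $Y_0(K)$ has an $S^1\times S^2$ summand, then so does $Y-K$.
\end{thm}

The proof in \cite{NiR} has two cases. For $b_1(Y)>0$ it quotes Lackenby's refinement \cite{Lackenby} of Gabai's theorem on Dehn filling. For $b_1(Y)=0$ it assumes $Y_0(K)=Z\#(S^1\times S^2)$, and shows that $\pi_1(Z)\cong\pi_1(Y)$ by modifying a degree-one map until the reducing spheres of $Y$ pull back to spheres. It then quotes \cite[Theorem~1.1]{HL}, which rests on the mapping cone formula and on genus detection in knot Floer homology.

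We keep the plan, common to \cite{HL,NiR}, of comparing the ranks of $\HF(Y)$ and $\HF(Z)$, but we use none of the steps just listed. We may assume that the exterior of $K$ is irreducible. Let $C$ be the $(2,1)$--cable of a longitude of $K$. Since $C$ is an unknot in $Y_0(K)$, a certain composite of two $2$--handle maps vanishes. The exact triangle computes the ranks of both maps, and the outcome is
\[
\dim\HF(Y_0(K))+\dim\tHF(Y_0(C))\le 2\dim\HF(Y),
\]
where the underline indicates twisted coefficients. The second term is positive because $Y_0(C)$ is irreducible. On the other hand, the Kurosh and Gerstenhaber--Rothaus theorems match the prime summands of $Z$ with those of $Y$, so the first term already equals the right-hand side.

Two deep results remain. One is the Geometrization Theorem, used just as in \cite{NiR}. The other is the nonvanishing of twisted Floer homology for closed irreducible manifolds, which is the closed counterpart of the genus detection used in \cite{HL}.

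Several ideas come from earlier work. Passing to the $(2,1)$--cable in order to reach an irreducible zero surgery is a device of Lidman, Pinz\'on-Caicedo and Zentner \cite{LPZ}, who used it in homology spheres with vanishing instanton homology. Combining the exact triangle with the vanishing caused by a non-separating sphere goes back to Ni \cite{NiSphere}. The Gerstenhaber--Rothaus theorem was first applied to ribbon cobordisms by Gordon \cite{GordonRibbon}, and for irreducible $Y$ our Section~\ref{sect:Summands} is essentially the argument of \cite[Section~9]{DLVVW}. What we add is the commutative square in Section~\ref{sect:Rank}, which removes the need for any vanishing assumption on $Y$, and the second application of the Gerstenhaber--Rothaus theorem in Section~\ref{sect:Summands}, which handles reducible $Y$.

Throughout, $3$--manifolds are connected and oriented, and $K$ is a null-homologous knot in a closed manifold $Y$. Its exterior is $M$, and $\mu,\lambda\subset\partial M$ are its meridian and null-homologous longitude. We put $X=Y_0(K)$, and let $K'\subset X$ be the core of the surgery solid torus. Thus $K'$ is isotopic to $\mu$ in $X$, and the integral surgeries on $K'$ are the manifolds $Y_{1/n}(K)$, $n\in\mathbb Z$, where $Y_{1/0}(K)=Y$.

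Section~\ref{sect:Rank} contains the rank inequality, and Section~\ref{sect:Summands} the comparison of prime summands. The two sections are independent. They are combined in Section~\ref{sect:Main} to prove Theorem~\ref{thm:main}.


\section{Zero surgeries which contain a non-separating sphere}\label{sect:Rank}

The knot $K$ need not be null-homotopic in this section.

Let $\omega$ be an integral $1$--cycle in a closed $3$--manifold $N$. We write $\tHF(N,\omega)$ for the Heegaard Floer homology of $N$, summed over all Spin$^c$ structures, with coefficients in the universal Novikov field over $\mathbb F_2$ twisted by the Poincar\'e dual of $\omega$. Its dimension $h(N,\omega)$ is finite and depends only on the homology class of $\omega$. Moreover, $h(N):=h(N,0)$ is the dimension of the untwisted group $\HF(N;\mathbb F_2)$. A framed knot $J\subset N$ disjoint from $\omega$, with surgered manifold $N'$, gives a $2$--handle map
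\[
F_J:\tHF(N,\omega)\to\tHF(N',\omega),
\]
twisted by $\omega\times I$. We need three standard facts.

\begin{itemize}
\item[(A)] \emph{Exact triangle} \cite[Theorem~3.1]{AP}. Let $N''$ be the surgery on $J$ with the framing increased by one. Then $F_J$ lies in an exact triangle with third term $\tHF(N'',\omega)$. In particular,
\[
2\operatorname{rank}F_J=h(N,\omega)+h(N',\omega)-h(N'',\omega).
\]
\item[(B)] \emph{Composition law} \cite[Theorem~3.4]{OSzFour}, \cite[Section~2.1]{AP}. The $2$--handle maps of two disjoint framed knots commute. (All four maps are computed from one Heegaard multi-diagram for the link. Their ranks, which are all we use, do not depend on this choice.)
\item[(C)] \emph{Vanishing criterion} (Alishahi--Lipshitz \cite[Theorem~1.1]{AL}, sharpening \cite{OSzGenus,NiSphere}). We have $h(N,\omega)=0$ if and only if $N$ contains a $2$--sphere $S$ with $\omega\cdot S\ne0$.
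\end{itemize}

For $\omega=0$ and $b_1(Y)=0$, the next proposition is the inequality of Hom and Lidman \cite[Theorem~1.1]{HL}.

\begin{prop}\label{prop:Rank}
Suppose that $K$ is nontrivial and $M$ is irreducible. Let $\omega\subset M$ be a $1$--cycle. If $X$ contains a sphere $S$ with $(\omega+\mu)\cdot S\ne0$, then
\[
h(X,\omega)<2h(Y,\omega).
\]
\end{prop}
\begin{proof}
Put $d=h(Y,\omega)$. By (C) we have $h(X,\omega+\mu)=0$. Applying (A) to $K'$ with every framing, we see that $h(Y_{1/n}(K),\omega+\mu)$ is independent of $n$. As $\mu$ is null-homologous in $Y_{1/n}(K)$, this says
\begin{equation}\label{eq:Const}
h(Y_{1/n}(K),\omega)=d\qquad\text{for all }n\in\mathbb Z.
\end{equation}

Let $U\subset Y$ be the union of the tubular neighborhood of $K$ and a collar of $\partial M$ disjoint from $\omega$. Push $\lambda$ into this collar, frame it by the torus parallel to $\partial M$, and let $C$ be its $(2,1)$--cable with the resulting zero framing. We view $C$ in both $Y$ and $X$.

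In $Y$, the knot $C$ is isotopic within $U$ to the $(2,1)$--cable of $K$. By \cite[Lemma~7.2]{GordonSat}, $+1$--surgery on $C$ turns $U$ into a solid torus whose meridian has slope $1/4$, while $0$--surgery turns $U$ into a Seifert fibered space over the disk with two exceptional fibers of multiplicity two. The first statement gives
\begin{equation}\label{eq:Cable}
Y_1(C)=Y_{1/4}(K),
\end{equation}
by a homeomorphism which is the identity outside $U$. The Seifert fibered space in the second statement is irreducible and has incompressible boundary. The same holds for $M$, since a compressing disk would have boundary $\lambda$ and make $K$ trivial. Hence their union $Y_0(C)$ is irreducible.

In $X$, the curve $\lambda$ bounds a meridian disk of the surgery solid torus. So $C$ is a zero-framed unknot in a ball disjoint from $\omega$, and $X_0(C)=X\#(S^1\times S^2)$.

Let $\eta$ be a small meridian of $C$, and put $\omega'=\omega+\eta$. The new sphere in $X_0(C)$ meets $\omega'$ once, so $h(X_0(C),\omega')=0$ by (C). The curve $\eta$ is null-homologous in $M$ and in $Y_1(C)$. Therefore, replacing $\omega$ by $\omega'$ does not change the value of $h$ on $X$, on $Y_{1/n}(K)$ or on $Y_1(C)$.

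Frame $K'$ by $\mu$, so that surgery on $K'$ gives back $Y$. By (B), the square
\[
\xymatrix{
\tHF(X,\omega')\ar[r]\ar[d]_{F_{K'}} & \tHF(X_0(C),\omega')=0\ar[d]\\
\tHF(Y,\omega')\ar[r]^-{F_C} & \tHF(Y_0(C),\omega')
}
\]
commutes. Thus $F_C\circ F_{K'}=0$, and so
\[
\operatorname{rank}F_{K'}+\operatorname{rank}F_C\le d.
\]
The third manifolds in the exact triangles for $F_{K'}$ and $F_C$ are $Y_{\pm1}(K)$ and $Y_1(C)$, respectively. By (A), \eqref{eq:Const} and \eqref{eq:Cable},
\[
2\operatorname{rank}F_{K'}=h(X,\omega)+d-d,\qquad
2\operatorname{rank}F_C=d+h(Y_0(C),\omega')-d.
\]
Hence $h(X,\omega)+h(Y_0(C),\omega')\le 2d$. Since $Y_0(C)$ is irreducible, (C) gives $h(Y_0(C),\omega')>0$.
\end{proof}

The following consequence is not new; a stronger statement follows from Scharlemann's theorem on reducing surgeries \cite{Sch}.

\begin{cor}\label{cor:NotBoth}
If $K$ is nontrivial and $M$ is irreducible, then $X$ and $Y$ do not both contain non-separating spheres.
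\end{cor}
\begin{proof}
Suppose $S\subset X$ and $S'\subset Y$ are such spheres. As $H_1(M)$ surjects onto $H_1(X)$ and $H_1(Y)$, intersection with $S$ and with $S'$ are nonzero homomorphisms on $H_1(M)$. Choose a cycle $\omega$ on which neither vanishes. After replacing $\omega$ by a large multiple, we also have $(\omega+\mu)\cdot S\neq0$. Then $h(Y,\omega)=0$ by (C), and Proposition~\ref{prop:Rank} gives the absurd inequality $h(X,\omega)<0$.
\end{proof}


\section{Prime summands of the zero surgery}\label{sect:Summands}

We now bring in the hypothesis that $K$ is null-homotopic. The second conclusion below is equivalent to \cite[Proposition~3.1]{NiR}, which we do not use.

\begin{prop}\label{prop:Summands}
Suppose that $K$ is null-homotopic, that $Y$ has no $S^1\times S^2$ summand, and that $X=Z\#(S^1\times S^2)$. Let $S\subset X$ be the sphere $\{\mathrm{point}\}\times S^2$. Then $\mu\cdot S\ne0$, and there is a bijection between the prime summands of $Y$ and those of $Z$ under which corresponding summands have isomorphic fundamental groups.
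\end{prop}

We recall the theorem of Gerstenhaber and Rothaus \cite{GR} for a single equation, together with its proof.

\begin{lem}\label{lem:GR}
Let $A$ be a residually finite group, and let $r\in A*\langle t\rangle$ have exponent sum $e\ne0$ in $t$. Then $A\to (A*\langle t\rangle)/\nc{r}$ is injective.
\end{lem}
\begin{proof}
Given $1\ne a\in A$, choose $\rho:A\to \mathrm U(k)$ with $\rho(a)\ne1$. Evaluating $r$ at $t=u$ defines a self-map $u\mapsto r(u)$ of $\mathrm U(k)$. As $\mathrm U(k)$ is connected, this map is homotopic to $u\mapsto u^e$, which has degree $e^k\ne0$. So $r(u)=1$ for some $u$, and $\rho$ extends to the quotient.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Summands}]
Let $P_1,\dots,P_n$ be the prime summands of $Y$, and let $q_i:Y\to P_i$ be the degree-one map collapsing the other summands. Each $P_i$ is irreducible, so $\pi_2(P_i)=0$. Let $V$ be the trace of the zero surgery, a cobordism from $Y$ to $X$. Because its $2$--handle is attached along a null-homotopic curve, $\pi_1(V)=\pi_1(Y)$ and there is a retraction $p:V\to Y$.

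The maps $q_i$ identify $H_2(Y)$ with $\bigoplus_i H_2(P_i)$, so every map $S^2\to Y$ is zero on $H_2$. Hence $p_*$ kills the subgroup $\Sigma\subset H_2(X)$ generated by spheres. A class in $H_2(X)$ having zero intersection with $\mu$ comes from $H_2(M)$, and there $p_*$ agrees with the injection $H_2(M)\to H_2(Y)$ induced by inclusion. So intersection with $\mu$ embeds $\Sigma$ in $\mathbb Z$. It follows that $\mu\cdot S\ne0$, and that $Z$ has no $S^1\times S^2$ summand.

Write
\[
G=\pi_1(Y)=G_1*\dots*G_n,\qquad H=\pi_1(Z)=H_1*\dots*H_m,
\]
where $G_i=\pi_1(P_i)$ and the $H_j$ are the groups of the prime summands of $Z$. All these summands are irreducible, so no $G_i$ or $H_j$ is infinite cyclic or a nontrivial free product \cite[Theorem~7.1]{Hempel}. By Geometrization, these groups are nontrivial and $H$ is residually finite \cite{AFW}. Seen from $X$, the cobordism $V$ is a $2$--handle attached along $K'$. Thus
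\begin{equation}\label{eq:Pres}
G=(H*\langle t\rangle)/\nc{r},
\end{equation}
where $r$ has exponent sum $\pm\mu\cdot S\ne0$ in $t$. By Lemma~\ref{lem:GR}, we may regard $H$ as a subgroup of $G$.

Attach a $3$--handle to $V$ along $S$ to get a cobordism from $Y$ to $Z$. Since $\pi_2(P_i)=0$, the map $q_i\circ p$ extends over this handle. The extension has degree one on $Y$, hence on $Z$. Degree-one maps are surjective on $\pi_1$, so the projection $(q_i)_*:G\to G_i$ maps $H$ onto $G_i$.

By the Kurosh Subgroup Theorem \cite[Theorem~8.3]{Hempel}, each $H_j$ is conjugate in $G$ into exactly one $G_i$. Let $A_i$ be the free product of those $H_j$ which are conjugate into $G_i$, so that $H=A_1*\dots*A_n$. The projection $(q_i)_*$ kills $A_k$ for $k\ne i$, and therefore
\[
(q_i)_*:A_i\to G_i\quad\text{is surjective.}
\]
For each factor $H_j$ of $A_i$, the subgroup $(q_i)_*(H_j)$ is conjugate in $G$ to $H_j$. These subgroups generate $G_i$, so $A_i$ and $G_i$ have the same normal closure in $G$.

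Now fix $i$, and divide \eqref{eq:Pres} by these normal closures for all indices other than $i$. We obtain
\[
G_i=(A_i*\langle t\rangle)/\nc{\bar r},
\]
where $\bar r$ has the same exponent sum as $r$. By Lemma~\ref{lem:GR} again, $(q_i)_*:A_i\to G_i$ is injective. So $A_i\cong G_i$. As $G_i$ is nontrivial and freely indecomposable, $A_i$ consists of exactly one $H_j$. This gives the required bijection.
\end{proof}


\section{Proof of the main theorem}\label{sect:Main}

It remains to put Propositions~\ref{prop:Rank} and~\ref{prop:Summands} together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $X$ has an $S^1\times S^2$ summand and $Y-K$ has none. Write $M=M'\#Y''$, where $M'$ is irreducible and contains $\partial M$, and $Y''$ is closed. Then $Y=Y'\#Y''$, and $K$ is a nontrivial null-homotopic knot in $Y'$ with exterior $M'$. We have $X=Y'_0(K)\#Y''$, and $Y''$ has no $S^1\times S^2$ summand, so $Y'_0(K)$ has one. Replacing $Y$ by $Y'$, we may assume that $M$ is irreducible.

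Write $X=Z\#(S^1\times S^2)$. By Corollary~\ref{cor:NotBoth}, $Y$ has no $S^1\times S^2$ summand, so Proposition~\ref{prop:Summands} applies. It gives a sphere $S\subset X$ with $\mu\cdot S\ne0$, and Proposition~\ref{prop:Rank} with $\omega=0$ then yields
\[
h(X)<2h(Y).
\]

Proposition~\ref{prop:Summands} also matches the prime summands of $Y$ and $Z$. By Geometrization, closed orientable prime $3$--manifolds with isomorphic fundamental groups are either homeomorphic or both lens spaces \cite[Section~2.1]{AFW}. The number $h$ is independent of orientation and multiplicative under connected sum. It equals $|\pi_1|$ for a lens space and $2$ for $S^1\times S^2$ \cite{OSzAnn2}. Hence
\[
h(X)=2h(Z)=2h(Y),
\]
a contradiction.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AP} Y. Ai and T. Peters, \emph{The twisted Floer homology of torus bundles}, Algebr. Geom. Topol. \textbf{10} (2010), 679--695.

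\bibitem{AL} A. Alishahi and R. Lipshitz, \emph{Bordered Floer homology and incompressible surfaces}, Ann. Inst. Fourier (Grenoble) \textbf{69} (2019), 1525--1573.

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, Z\"urich, 2015.

\bibitem{DLVVW} A. Daemi, T. Lidman, D. S. Vela-Vick and C.-M. M. Wong, \emph{Ribbon homology cobordisms}, Adv. Math. \textbf{408} (2022), 108580.

\bibitem{G3} D. Gabai, \emph{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem{GR} M. Gerstenhaber and O. S. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 1531--1533.

\bibitem{GordonRibbon} C. McA. Gordon, \emph{Ribbon concordance of knots in the $3$-sphere}, Math. Ann. \textbf{257} (1981), 157--170.

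\bibitem{GordonSat} C. McA. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. \textbf{275} (1983), 687--708.

\bibitem{Hempel} J. Hempel, \emph{3-manifolds}, Annals of Mathematics Studies 86, Princeton University Press, 1976.

\bibitem{HL} J. Hom and T. Lidman, \emph{Dehn surgery and non-separating two-spheres}, arXiv:2006.11249.

\bibitem{Lackenby} M. Lackenby, \emph{Dehn surgery on knots in $3$-manifolds}, J. Amer. Math. Soc. \textbf{10} (1997), 835--864.

\bibitem{LPZ} T. Lidman, J. Pinz\'on-Caicedo and R. Zentner, \emph{Toroidal homology spheres and $SU(2)$-representations}, arXiv:2101.02621.

\bibitem{NiSphere} Y. Ni, \emph{Nonseparating spheres and twisted Heegaard Floer homology}, Algebr. Geom. Topol. \textbf{13} (2013), 1143--1159.

\bibitem{NiR} Y. Ni, \emph{Null-homotopic knots have Property R}, arXiv:2201.10613.

\bibitem{OSzAnn2} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. (2) \textbf{159} (2004), 1159--1245.

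\bibitem{OSzGenus} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem{OSzFour} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem{Sch} M. Scharlemann, \emph{Producing reducible $3$-manifolds by surgery on a knot}, Topology \textbf{29} (1990), 481--500.

\end{thebibliography}

\end{document}
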